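# A short proof of the weighted Khintchine–Schmidt theorem for products of self-similar measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggarwal and Gorodnik deduced a weighted Khintchine–Schmidt theorem for products of self-similar measures from the unweighted equidistribution theorem of Bénard, He and Zhang. From the same input we give a short proof of their counting theorem and of their "cone upgrade". The proof needs no height function and no mixing estimate, and one second-moment bound covers both convergence and divergence. It also removes their proportionality hypothesis and gives a power-saving error term.

## 1. Introduction

Fix $m\ge2$. Let $\nu=\nu_1\otimes\dots\otimes\nu_m$, where $\nu_i$ is the self-similar probability measure of a finite system of maps $z\mapsto c_iz+y$ on $\mathbb R$, with $0<c_i<1$, positive weights and no common fixed point. Equivalently, $\nu$ is the law of
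$$\theta=\sum_{k\ge0}D^k\xi_k,\qquad D=\operatorname{diag}(c_1,\dots,c_m),$$
where the *digits* $\xi_k\in\mathbb R^m$ are i.i.d., take finitely many values, and have independent non-constant coordinates. The support $K$ of $\nu$ is compact and affinely spans $\mathbb R^m$. The symbols $\mathbb P$ and $\mathbb E$ refer to this random $\theta$.

Let $\Psi=(\psi_1,\dots,\psi_m)$, with each $\psi_i:\mathbb N\to(0,1]$ non-increasing. Put $\psi=\psi_1\cdots\psi_m$ and
$$N_T=\#\{(p,q)\in\mathbb Z^m\times\mathbb N:\ q\le T,\ |p_i+q\theta_i|\le\psi_i(q)\ \forall i\},\qquad V(T)=2^m\sum_{q\le T}\psi(q).$$
For $0<\alpha<1$, call $\Psi$ *$\alpha$-balanced* if $\psi_i\le\psi^\alpha$ for all $i$.

**Theorem A.** *Suppose that $c_1=\dots=c_m$ and that $\Psi$ is $\alpha$-balanced. There is $\gamma=\gamma(\nu,\alpha)\in(0,1)$ such that, for $\nu$-almost every $\theta$,*
$$N_T=V(T)+O_{\theta,\Psi}\big(1+V(T)^{1-\gamma}\big).$$
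*In particular, $N_T$ is bounded if $\sum\psi(q)<\infty$, and $N_T\sim V(T)$ otherwise.*

### Previous results

For Lebesgue measure, the dichotomy is due to Khintchine and the count to Schmidt [S1]. For self-similar measures, the unweighted dichotomy was proved by Khalil and Luethi [KL] for certain rational systems of large dimension. Bénard, He and Zhang [BHZ1, BHZ2] proved it in general, together with the asymptotic count.

Aggarwal and Gorodnik [AG, Theorem 1.5] proved the last sentence of Theorem A. In the divergence case they also assume that $\Psi$ is *$\beta$-proportional*, meaning that the increments of the functions $\log\psi_i$ are comparable. Zhang [Z] then extended their equidistribution theorem to more general product measures and to the whole expanding cone, using intertwined Benoist–Quint height functions. For the counting theorem, [Z] refers to the argument of [AG] and keeps both hypotheses on $\Psi$.

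### What is new

The error term and the removal of proportionality are new, but the main contribution is the proof. There are two simplifications.

1. **Non-divergence.** A short stopping-time argument on the digits (§2) replaces the height functions and contraction inequalities of [AG] and [Z]. The cone upgrade then takes a single conditioning (§3).

2. **Counting.** We count over long blocks $Q<q\le Q^{1+\epsilon}$, using the exact region defined by $\Psi$ (§§4–5). Rogers' formula bounds the variance of a whole block, and each block is nearly uncorrelated with all but boundedly many others. This removes from [AG] the separate convergence proof, the orthant decomposition, the three classes of scales, exponential mixing, and the six auxiliary statements taken from [BHZ2, §9].

### The dynamical statement

Let $G=\mathrm{SL}_{m+1}(\mathbb R)$, and let $X$ be the space of unimodular lattices in $\mathbb R^{m+1}$, with Haar probability measure $\mu$. Write $\operatorname{inj}(x)$ for the injectivity radius at $x$, and $\lambda(x)$ for the length of a shortest nonzero vector of $x$. Let $\|F\|_l$ be the sum of the sup norms of the Lie derivatives of $F$ of order at most $l$. Let $C_b^\infty(X)$ be the space of smooth real functions for which all these norms are finite. Put
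$$u(z)=\begin{pmatrix}I_m&z\\0&1\end{pmatrix}.$$

For $g=\operatorname{diag}(e^{t_1},\dots,e^{t_m},e^{-t})$ with $t=\sum t_i$, set
$$\tau(g)=\min_it_i,\qquad \chi_i(g)=t+t_i,\qquad \rho(g,g')=\min_i\big(\chi_i(g)-\chi_i(g')\big).$$
Conjugating $u(z)$ by $g$ multiplies $z_i$ by $e^{\chi_i(g)}$. Let $A^+$ be the set of such $g$ with $\tau(g)\ge0$. A *weight* is a vector $w$ with $w_i>0$ and $\sum w_i=1$, and $g_t(w)$ denotes the element with $t_i=tw_i$.

**Theorem B.** *Let the ratios $c_i$ be arbitrary, and let $\mathcal T$ be $C_c^\infty(X)$ or $C_b^\infty(X)$. Suppose that there are a weight $w$, constants $\delta_0,C_0>0$ and $l\ge1$ such that*
$$\big|\mathbb E F(g_t(w)u(\theta)x)-\mu(F)\big|\ll e^{-\delta_0t}\operatorname{inj}(x)^{-C_0}\|F\|_l\qquad(F\in\mathcal T,\ x\in X,\ t\ge0).\tag{E}$$
*Then there are $\delta\in(0,1)$ and $C>0$ with the following property. For all $g,g'\in A^+$, $x,x'\in X$ and $F,F'\in\mathcal T$, the variables $Y=F(gu(\theta)x)$ and $Y'=F'(g'u(\theta)x')$ satisfy*
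$$|\mathbb EY-\mu(F)|\ll e^{-\delta\tau(g)}\operatorname{inj}(x)^{-C}\|F\|_l,\tag{1}$$
$$|\operatorname{Cov}(Y,Y')|\ll e^{-\delta\min(\tau(g),\,\rho(g,g'))}\operatorname{inj}(x)^{-C}\|F\|_l\|F'\|_1.\tag{2}$$

This contains the cone upgrade [AG, Theorem 1.7]. Indeed, take $g=g_t(v)$ and $g'=g_r(v')$ with weights $v,v'\in[\alpha,1]^m$, and let $\rho=\rho(g,g')$. Then $\tau(g)\ge\alpha t\ge\alpha\rho/2$ and $\tau(g')\ge\alpha r$. Hence
$$\mathbb E[YY']-\mu(F)\mu(F')=\operatorname{Cov}(Y,Y')+(\mathbb EY-\mu(F))\,\mathbb EY'+\mu(F)\,(\mathbb EY'-\mu(F'))$$
has absolute value
$$\ll e^{-\alpha\delta\rho/2}\operatorname{inj}(x)^{-C}\|F\|_l\|F'\|_1+e^{-\alpha\delta r/2}\operatorname{inj}(x')^{-C}|\mu(F)|\,\|F'\|_l,$$
the case $\rho\le0$ being trivial. This is their estimate. Equidistribution on the whole cone is already in [Z], so for Theorem B we claim only the shorter proof.

### Results used without proof

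We use the following three inputs, all of which are also used in [AG].

**(I) Unweighted equidistribution** [BHZ2, Theorem 1.2]. The self-similar measure of a finite system of contracting similarities of $\mathbb R^m$ with no invariant proper affine subspace satisfies (E), with $w=(1/m,\dots,1/m)$ and $\mathcal T=C_b^\infty(X)$.

This applies to $\nu$ when all $c_i$ equal $c$: the maps $z\mapsto cz+\xi$ are similarities, and any invariant affine subspace contains $K$. It is our only use of the common ratio.

**(II) The Siegel and Rogers formulas** [Si, R]; see also [S2]. For a bounded Borel set $B\subset\mathbb R^{m+1}$ of volume $|B|$, let $S_B(x)$ be the number of nonzero points of $x$ in $B$. Since $m+1\ge3$,
$$\mu(S_B)=|B|,\qquad \operatorname{Var}_\mu(S_B)\ll|B|.$$

**(III) Classical reduction theory.** A subgroup of $x$ of rank $d$ has covolume $\gg\lambda(x)^d$ (Minkowski), and
$$\lambda(x)^{m+1}\ll\operatorname{inj}(x)\ll\lambda(x)\ll1.$$
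For the latter, write $x=ka\mathbb Z^{m+1}$ with $k$ in a fixed compact set and $a$ positive diagonal. Then $\lambda(x)\asymp a_{\min}$, $\operatorname{inj}(x)\asymp a_{\min}/a_{\max}$, and $1\le a_{\max}\le a_{\min}^{-m}$.

Implied constants may depend on $\nu$ and the constants in (E), and in §5 also on $\alpha$ and $\Psi$.

## 2. Non-divergence

**Lemma 1.** *There is $\kappa>0$ such that, for every affine map $f$ from $\mathbb R^m$ to a Euclidean space and every $\varepsilon>0$,*
$$\mathbb P\big(|f(\theta)|<\varepsilon\max_K|f|\big)\ll\varepsilon^\kappa.$$

*Proof.* We first recall why $\nu_i(I)\ll|I|^\kappa$ for intervals $I$. Fix a large integer $J$, and condition on the digits of $\theta_i$ whose index is not divisible by $J$. Two choices of the remaining digits that first differ at index $Jk$ give values of $\theta_i$ at distance $\gg c_i^{Jk}$. So for short $I$, the event $\theta_i\in I$ determines $\gg\log(1/|I|)$ independent non-constant digits. This gives the bound.

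By projecting and rescaling, we may assume that $f$ is real-valued and $\max_K|f|=1$. We may also assume that $\varepsilon<1/2$ and that $|f|<\varepsilon$ somewhere on $K$. Then $f$ varies by at least $1/2$ on $K$, so $|\partial_if|\gg1$ for some $i$. Once the other coordinates are fixed, the event confines $\theta_i$ to an interval of length $O(\varepsilon)$. ∎

The next proof is the flag argument of Kleinbock and Margulis [KM1], recast as a stopping-time argument on the digits (compare [KT] for general metric spaces). Working with digits avoids any doubling or separation condition on $\nu$.

**Proposition 2.** *For all $g\in A^+$, $x\in X$ and $\varepsilon>0$,*
$$\mathbb P\big(\lambda(gu(\theta)x)<\varepsilon\big)\ll\varepsilon^\kappa\lambda(x)^{-m\kappa}.$$

*Proof.* Call a subspace $W$ *rational* if it is spanned by vectors of $x$. Let $\omega_W$ be the wedge product of a basis of $x\cap W$, and put $f_W(z)=|gu(z)\omega_W|$. This is the norm of an affine function of $z$. For $W=0$ and $W=\mathbb R^{m+1}$ it equals $1$.

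*A lower bound at time zero.* Suppose that $1\le d=\dim W\le m$, and write $\omega=\omega_W$. For $I\subset\{1,\dots,m\}$ with $|I|=d$, the $I$-th coordinate of $u(z)\omega$ is
$$\omega_I+\sum_{i\in I}\pm z_i\,\omega_{(I\setminus\{i\})\cup\{m+1\}},$$
and $g$ multiplies it by a number at least $1$. Every coordinate of $\omega$ occurs as a coefficient in one of these expressions. Since $K$ affinely spans $\mathbb R^m$, we get $\max_Kf_W\gg|\omega|\gg\lambda(x)^m$. So we can fix $r\le1$ with $r\asymp\lambda(x)^m$ such that
$$\max_Kf_W\ge r\quad\text{for every rational }W.\tag{3}$$
It suffices to show that $\mathbb P(\lambda(gu(\theta)x)<\varepsilon r)\ll\varepsilon^\kappa$ for $\varepsilon\le1$.

*Building a chain.* After $n$ digits have been revealed, $\theta$ is known to lie in
$$K_n=\sum_{k<n}D^k\xi_k+D^nK.$$
Its conditional law is the corresponding affine image of $\nu$. So Lemma 1 holds conditionally, with $K_n$ in place of $K$.

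Enumerate the rational subspaces, and start with the chain $\{0,\mathbb R^{m+1}\}$. At each time $n\ge1$, repeat the following for as long as possible: insert the first new rational $W$ that is comparable under inclusion with every member of the chain and has $\max_{K_n}f_W<r$. At most one subspace of each dimension is ever inserted.

If $W$ is inserted at time $n$, then $\max_{K_{n-1}}f_W\ge r$. For $n=1$ this is (3), and for $n>1$ it holds because step $n-1$ had stopped.

Now fix a word of $n$ digits at which $W$ is inserted. Given its first $n-1$ digits, the event $f_W(\theta)<\varepsilon r$ has probability $O(\varepsilon^\kappa)$ by Lemma 1. Conditioning on the last digit costs only a bounded factor. For each $d$, the words at which a $d$-dimensional subspace is inserted define disjoint events. Summing over these words and over $d$, we find that, with probability $1-O(\varepsilon^\kappa)$,
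$$f_W(\theta)\ge\varepsilon r\quad\text{for every inserted }W.\tag{4}$$

*No short vectors.* Assume (4). Then every rational $W'$ comparable with all members of the final chain has $f_{W'}(\theta)\ge\varepsilon r$. Indeed, if $W'$ is not in the chain, then $\max_{K_n}f_{W'}\ge r$ for all $n$, and $K_n$ shrinks to $\theta$. Also, every member $W$ of the chain has $f_W(\theta)\le1$.

Given $0\ne v\in x$, let $W$ be the largest member not containing $v$. Then $W'=W+\mathbb Rv$ is comparable with all members, and $\omega_W\wedge v$ is a nonzero integer multiple of $\omega_{W'}$. Therefore
$$\varepsilon r\le f_{W'}(\theta)\le f_W(\theta)\,|gu(\theta)v|\le|gu(\theta)v|.\qquad∎$$

## 3. Proof of Theorem B

We split off a piece of the flow $g_t(w)$ and absorb the rest into the base point. This device is due to Kleinbock and Margulis [KM2], and is used for fractals in [AG] and [Z]. To obtain decorrelation we freeze the slower function, as in [KSW] and [BHZ1].

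Let $0\le s\le\tau(g)$, and write $g=g_s(w)h$. Then $h\in A^+$. Choose integers $n_i\ge0$ with $c_i<c_i^{n_i}e^{\chi_i(h)}\le1$. Separating the first $n_i$ digits of $\theta_i$, write
$$\theta_i=\phi_i+c_i^{n_i}\theta_i'.$$
Since the coordinates are independent, $\theta'$ has law $\nu$ and is independent of $\phi$.

Let $b\in G$ be the positive diagonal matrix with $e^{\chi_i(b)}=c_i^{n_i}e^{\chi_i(h)}$ for all $i$. It lies in a fixed compact set. The lattice $y=b^{-1}hu(\phi)x$ depends only on $\phi$, and
$$hu(\theta)x=b\,u(\theta')y,\qquad gu(\theta)x=b\,g_s(w)u(\theta')y.\tag{5}$$

Put $Z=\mathbb E[Y\mid\phi]-\mu(F)$. The first identity in (5) gives $\lambda(y)\asymp\lambda(hu(\theta)x)$, so Proposition 2 bounds the probability that $\lambda(y)<\varepsilon$. When $\lambda(y)\ge\varepsilon$, use the second identity and apply (E) to $F(b\,\cdot)$ at the base point $y$. With (III), this gives
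$$\mathbb E|Z|\ll\Big(\varepsilon^\kappa\operatorname{inj}(x)^{-m\kappa}+e^{-\delta_0s}\varepsilon^{-(m+1)C_0}\Big)\|F\|_l.$$
Choose $\varepsilon$ so that $\varepsilon^{(m+1)C_0}=e^{-\delta_0s/2}$. Then, for some fixed $\delta_1\in(0,1)$,
$$\mathbb E|Z|\ll e^{-\delta_1s}\operatorname{inj}(x)^{-m\kappa}\|F\|_l.\tag{6}$$
Taking $s=\tau(g)$ proves (1).

Estimate (2) is trivial unless $\rho=\rho(g,g')>0$. In that case take $s=\min(\tau(g),\rho/3)$. Then
$$\chi_i(h)\ge\chi_i(g)-2s\ge\chi_i(g')+s,$$
so $e^{\chi_i(g')}|\theta_i-\phi_i|\ll e^{-s}$. Hence $Y''=F'(g'u(\phi)x')$ differs from $Y'$ by $O(e^{-s}\|F'\|_1)$. Since $Y''$ depends only on $\phi$, we have $\operatorname{Cov}(Y,Y'')=\operatorname{Cov}(Z,Y'')$. Thus
$$|\operatorname{Cov}(Y,Y')|\ll\|F'\|_0\,\mathbb E|Z|+e^{-s}\|F\|_0\|F'\|_1.$$
Now (6) gives (2), with $\delta=\delta_1/3$ and $C=m\kappa$. ∎

## 4. Smoothing a lattice-point count

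Truncating and smoothing $S_B$ is standard. What matters here is that it can be done uniformly over all regions defined by monotone functions.

**Lemma 3.** *Let $0\le y_0<y_1\le R$, let $f_1,\dots,f_m:(y_0,y_1]\to[0,R]$ be non-increasing, and put*
$$B=\{(z,y):\ y_0<y\le y_1,\ |z_i|\le f_i(y)\ \forall i\},\qquad H=1+R^{m+1}.$$
*For each $0<\eta\le1$ there are $F^\pm\in C_b^\infty(X)$ such that $F^-\le\min(S_B,H/\eta)\le F^+$ and*
$$\mu(F^\pm)=|B|+O(\eta H),\qquad \operatorname{Var}_\mu(F^\pm)\ll|B|+\eta H,\qquad \|F^\pm\|_l\ll\eta^{-l-1}H.$$
*The constants depend only on $m$ and $l$.*

*Proof.* Extend $f_i$ by $R$ on the left and by $0$ on the right. With $d=\eta R$, put
$$B^\pm=\{(z,y):\ y_0\mp d<y\le y_1\pm d,\ |z_i|\le f_i(y\mp d)\pm d\ \forall i\}.$$
In the sup norm, $B^+$ contains the closed $d$-neighbourhood of $B$, and $B$ contains that of $B^-$. For $y$ in the stated range, the section of $B^\pm$ at height $y$ has measure $2^m\prod_if_i(y\mp d)+O(dR^{m-1})$. Integrating in $y$ gives
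$$|B^\pm|=|B|+O(dR^m)=|B|+O(\eta H).$$

Choose a smooth probability density $\vartheta$ on $G$ whose derivatives of order at most $l$ have $L^1$ norm $O(\eta^{-l})$, supported where $\|h^{\pm1}-I\|\le\eta$ in the sup operator norm. For such $h$ we have $B^-\subset hB\subset B^+$. So the functions
$$F^\pm(x)=\int_G\min\big(S_{B^\pm}(hx),H/\eta\big)\,\vartheta(h)\,dh$$
satisfy the required inequalities and the norm bound.

By (II), truncating $S_{B^\pm}$ changes its mean by at most $(\eta/H)\,\mu(S_{B^\pm}^2)\ll\eta H$, and averaging over $h$ preserves the mean. Neither operation increases the variance: truncation is $1$-Lipschitz, and each $h$ preserves $\mu$. So (II) gives the two remaining estimates. ∎

## 5. Proof of Theorem A

By (I), Theorem B applies with $\mathcal T=C_b^\infty(X)$. We may take $T$ to be an integer.

### Step 1. We may assume that $\psi(q)\ge q^{-1-\alpha}$ for all large $q$

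This is automatic unless $\psi(q)\to0$. In that case consider the polygonal path in $\mathbb R^m$ through $0,\log\Psi(1),\log\Psi(2),\dots$. Every coordinate is non-increasing along it, and it lies in the convex cone $\{z:z_i\le\alpha\sum_jz_j\ \forall i\}$. Let $\log\Psi^*(q)$ be its point with coordinate sum $-(1+\alpha)\log q$.

The coordinatewise maximum $\Psi'(q)=\max(\Psi(q),\Psi^*(q))$ equals either $\Psi(q)$ or $\Psi^*(q)$. So $\Psi^*$ and $\Psi'$ are non-increasing, are $\alpha$-balanced, and satisfy the desired lower bound. Moreover,
$$0\le N_T(\Psi')-N_T(\Psi)\le N_T(\Psi^*),$$
and the main terms for $\Psi$ and $\Psi'$ differ by $O(1)$. The theorem for $\Psi^*$ says that $N_T(\Psi^*)$ is almost surely bounded. The theorem for $\Psi'$ then gives it for $\Psi$.

### Step 2. Long blocks

Put $\sigma=\alpha\delta/(m+1)$ and $\epsilon=\sigma/(4l+8)$. Fix an integer $Q_0\ge2$ from which the bound in Step 1 holds, and define
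$$Q_{k+1}=\lceil Q_k^{1+\epsilon}\rceil,\qquad R_k=\big(Q_{k+1}\psi(Q_k)\big)^{1/(m+1)},$$
$$g_k=R_k\operatorname{diag}\big(\psi_1(Q_k)^{-1},\dots,\psi_m(Q_k)^{-1},Q_{k+1}^{-1}\big)\in G,\qquad x_k=g_ku(\theta)\mathbb Z^{m+1}.$$

Write $\psi(Q_k)=Q_k^{-s}$, where $0\le s\le1+\alpha$. By balance, each of the first $m$ entries of $g_k$ is at least $Q_k^{(1-s)/(m+1)+\alpha s}$. This exponent is affine in $s$, and is at least $\alpha/(m+1)$ at both endpoints. So
$$\tau(g_k)\ge\frac{\alpha}{m+1}\log Q_k.\tag{7}$$
Fix an integer $J$ with $(1+\epsilon)^J\ge2$. Since $e^{\chi_i(g_k)}=Q_{k+1}/\psi_i(Q_k)$, monotonicity of $\psi_i$ alone gives
$$\rho(g_k,g_j)\ge\log\frac{Q_{k+1}}{Q_{j+1}}\ge\frac12\log Q_k\qquad(k\ge j+J).\tag{8}$$

Fix $T>Q_0$. Sums over $k$ will run over the indices with $Q_k<T$. Set
$$B_k=g_k\big\{(z,y):\ Q_k<y\le\min(T,Q_{k+1}),\ |z_i|\le\psi_i(\lceil y\rceil)\ \forall i\big\}.$$
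Then $S_{B_k}(x_k)$ is exactly the number of solutions with $Q_k<q\le\min(T,Q_{k+1})$, and
$$\sum_k|B_k|=V(T)-V(Q_0).$$
The set $B_k$ has the form in Lemma 3, with $R=R_k$. Apply that lemma with
$$H_k=1+R_k^{m+1},\qquad\eta_k=Q_k^{-2\epsilon}$$
to obtain functions $F_k^\pm$. The truncated count
$$\widetilde N_T=\sum_k\min\big(S_{B_k}(x_k),H_k/\eta_k\big)$$
lies between $\sum_kF_k^-(x_k)$ and $\sum_kF_k^+(x_k)$. It is non-decreasing in $T$, because the truncation levels do not depend on $T$.

### Step 3. The second moment

Fix either sign, and write $F_k=F_k^\pm$, $Y_k=F_k(x_k)$ and $\Delta_k=\eta_kH_k$. By our choice of $\epsilon$,
$$\|F_k\|_l\ll\eta_k^{-l-2}\Delta_k=Q_k^{\sigma/2}\Delta_k.$$
By (7) and (8), the exponential factor in (1) is at most $Q_k^{-\sigma}$ for $g=g_k$. The same holds in (2) when $g'=g_j$ and $k\ge j+J$. Apply (1) to $F_k$ and to $(F_k-\mu(F_k))^2$, whose norm is $O(\|F_k\|_l^2)$. Apply (2) to $F_k$ and $F_j$. With Lemma 3, we obtain
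$$\begin{aligned}
\mathbb EY_k&=|B_k|+O(\Delta_k),\\
\operatorname{Var}Y_k&\ll|B_k|+\Delta_k+\Delta_k^2,\\
|\operatorname{Cov}(Y_k,Y_j)|&\ll\Delta_k\Delta_j\qquad(k\ge j+J).
\end{aligned}\tag{9}$$
For $|k-j|<J$, use $|\operatorname{Cov}(Y_k,Y_j)|\le\operatorname{Var}Y_k+\operatorname{Var}Y_j$. With $U=1+V(T)$ and $\Delta=\sum_k\Delta_k$, it follows that
$$\mathbb E\Big(\sum_kY_k-V(T)\Big)^2\ll U+\Delta+\Delta^2.$$

Since $\psi$ is non-increasing and at most $1$, we have $1+Q_k\psi(Q_k)\le\min(U,2Q_k)$. Therefore
$$\Delta_k\ll Q_k^{-\epsilon}\big(1+Q_k\psi(Q_k)\big)\ll Q_k^{-\epsilon/2}\,U^{1-\epsilon/2},$$
and so $\Delta\ll U^{1-\epsilon/2}$. These bounds hold for both signs, which gives
$$\mathbb E\big(\widetilde N_T-V(T)\big)^2\ll\big(1+V(T)\big)^{2-\epsilon}.\tag{10}$$

### Step 4. Conclusion

For a complete block, meaning $T\ge Q_{k+1}$, Markov's inequality and (9) give
$$\mathbb P\big(S_{B_k}(x_k)\ge H_k/\eta_k\big)\le\frac{\eta_k}{H_k}\,\mathbb EF_k^+(x_k)\ll\eta_k.$$
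This is summable. By Borel–Cantelli, almost surely only finitely many blocks are ever truncated, so $N_T-\widetilde N_T$ is bounded in $T$. It remains to estimate $\widetilde N_T$.

If $V$ is bounded, then (10) and monotone convergence show that $\sup_T\widetilde N_T<\infty$ almost surely.

Otherwise put $A=4/\epsilon$, and let $T_n$ be the least integer with $V(T_n)\ge n^A$. Then $V(T_n)=n^A+O(1)$. By (10) and Chebyshev's inequality,
$$\mathbb P\big(|\widetilde N_{T_n}-V(T_n)|>n^{A-1}\big)\ll n^{2-A\epsilon}=n^{-2}.$$
So almost surely $\widetilde N_{T_n}=n^A+O_\theta(n^{A-1})$. By monotonicity, both $\widetilde N_T$ and $V(T)$ equal $n^A+O_\theta(n^{A-1})$ for $T_n\le T\le T_{n+1}$. This proves Theorem A with $\gamma=\epsilon/4$. ∎
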